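\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F_2}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Local connectivity and the lengths of long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a locally connected graph every cycle of length at least four can be extended or reduced by exactly one vertex.
We deduce that such a graph of circumference $c\geqslant 5$ has cycles of lengths $c-1$ and $c-2$. This establishes the top two cases of Ryj\'a\v cek's conjecture on weak pancyclicity, with no further hypothesis on the graph. We also give applications to triangulated manifolds.
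\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A graph is \emph{locally connected} if the neighbours of each vertex induce a connected subgraph \cite{CP}.
Ryj\'a\v cek \cite{Ry} conjectured that such a graph is \emph{weakly pancyclic}: it has cycles of all lengths from $3$ to its circumference $c$.
The conjecture is known under additional assumptions. It holds for claw-free graphs \cite{Cl}, for graphs of maximum degree at most $5$ \cite{GOPS,AFOW}, for planar triangulations (a result of Balister, see \cite{Ry}), and under various local degree conditions or forbidden subgraph conditions \cite{BNO,BRS}.

\medskip

In this paper we make no assumption beyond local connectivity. The cost is that we obtain only some of the lengths: \emph{we do not prove the full conjecture.}
Most of the results above are proved by extending cycles one vertex at a time, in the sense of Hendry \cite{He}. This cannot work in general, since a locally connected graph need not be Hamiltonian. Our main result says that a cycle which cannot be extended can always be reduced.

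\begin{theoremA}
Let $C$ be a cycle of length at least $4$ in a locally connected graph, and let $e$ be an edge of $C$. Then there is a cycle through $e$ whose vertex set is obtained from $V(C)$ by adding one vertex or by deleting one vertex.
\end{theoremA}

The new cycle may visit the vertices in a very different order from $C$.
Applied to a longest cycle, Theorem A gives the length $c-1$. We know of no earlier proof of this, even for Hamiltonian locally connected graphs. A rooted version of the argument gives one more length.

\begin{theoremB}
Let $G$ be a locally connected graph with a cycle of length $m\geqslant 5$ and no cycle of length $m+1$. Then $G$ has cycles of lengths $m-1$ and $m-2$. In particular, if $G$ has circumference $c\geqslant 5$, then it has cycles of lengths $c-1$ and $c-2$.
\end{theoremB}

Thus every maximal run of consecutive cycle lengths either starts at $3$ or has at least three members. For Hamiltonian graphs, each additional unit of local connectivity gives a further length.

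\begin{theoremC}
Let $k\geqslant 1$. A Hamiltonian, locally $k$--connected graph on $n\geqslant k+4$ vertices has cycles of all lengths from $n-k-1$ to $n$.
\end{theoremC}

The proofs rest on a parity theorem of Cameron and Thomassen \cite{CT}, which extends theorems of Toida \cite{To} and Thomason \cite{Th}. Thomassen \cite{Tho} earlier used parity of this kind to study chords of longest cycles. What we add is a local-to-global step. We count paths modulo $2$ as a function of the edge set, and take finite differences of this function along triangles. Connectedness of the link of a vertex allows us to take one more non-zero difference at that vertex, so there is a non-zero difference along triangles covering all the inner vertices of the path. The parity theorem then produces a shorter path into which all the missing vertices can be inserted independently.

Section~\ref{s:prel} contains the parity theorem, with a proof. In Section~\ref{s:ear} we prove the main technical result, Theorem~\ref{t:main}. Theorems A, B and C are deduced in Section~\ref{s:cyc}. In Section~\ref{s:fin} we give other applications and explain where the method stops.

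\section{Preliminaries}
\label{s:prel}

\subsection{Links and rooted paths}
\label{s:paths}

All graphs are finite and simple. The \emph{link} of a vertex $v$ is the subgraph induced by its set of neighbours $N(v)$. A graph is \emph{locally $k$--connected} if every link is non-empty and connected after the deletion of any set of fewer than $k$ vertices. An \emph{apex} of an edge is a common neighbour of its ends. A \emph{triangle} is a set of three pairwise adjacent vertices.

\begin{definition}
Let $R$ be a non-empty set of vertices of a graph $G$, and let $s\notin R$. An \emph{$(s,R)$--path} is a path $P=v_0v_1\ldots v_j$ with $v_0=s$, $v_j\in R$, and $v_i\notin R$ for $i<j$. Its \emph{support} is $\supp P=\{v_0,\ldots,v_{j-1}\}$.

A \emph{free apex} of $P$ is an apex of an edge of $P$ lying outside $\supp P\cup R$. An \emph{ear} of $P$ is a vertex $v_i$, with $0<i<j$, such that $v_{i-1}$ and $v_{i+1}$ are adjacent.
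\end{definition}

Inserting a free apex, or deleting an ear, gives an $(s,R)$--path with the same last vertex. Its support has one vertex more, or one vertex less, respectively.

For the rest of this section fix $s$, $R$, and a set $U$ with $s\in U$ and $U\cap R=\emptyset$. Let $E$ be the set of edges of $G$ with both ends in $U\cup R$ and at least one end in $U$. We identify subsets $x\subseteq E$ with vectors $(x_e)\in\F^E$, so that $+$ denotes symmetric difference. We write $P\subseteq x$ if all edges of the path $P$ belong to $x$.

\subsection{Parity}
\label{s:par}

The \emph{defect set} $Y(x)\subseteq U$ of $x\subseteq E$ consists of the vertices of $U\setminus\{s\}$ of odd degree in $x$, together with $s$ if $s$ has even degree in $x$. The next lemma is a path form of the theorems of Toida \cite{To} (for $Y(x)=\emptyset$) and of Cameron and Thomassen \cite{CT} (for $Y(x)\neq\emptyset$). The proof uses Thomason's rotations \cite{Th}.

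\begin{lemma}[Parity]
\label{l:par}
The number of $(s,R)$--paths $P\subseteq x$ with $Y(x)\subseteq\supp P$ is odd if $Y(x)=\emptyset$, and even otherwise.
\end{lemma}

\begin{proof}
We compute in $\F$. Put $Y=Y(x)$. For $S\subseteq U$ let $w(S)=1$ if $Y\subseteq S$, and $w(S)=0$ otherwise. For $u\in U$ let $\varepsilon(u)=1$ if $u\notin Y$, and $\varepsilon(u)=0$ otherwise. Then
\begin{equation}
\label{e:w}
w(S\setminus\{u\})=\varepsilon(u)\,w(S)\qquad\text{for } u\in S.
\end{equation}
Call a path $Q\subseteq x$ \emph{open} if it starts at $s$ and all its vertices lie in $U$. The one-vertex path $s$ is open. Let $u_Q$ be the last vertex of $Q$.

Consider the pairs $(Q,e)$, where $Q$ is open and $e\in x$ is an edge at $u_Q$ that does not belong to $Q$. Give such a pair the weight $w(V(Q))$. By the definition of $Y$, the number of choices of $e$ for a given $Q$ is congruent to $\varepsilon(u_Q)$. The total weight is therefore
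\begin{equation}
\label{e:total}
\sum_{Q\text{ open}}\varepsilon(u_Q)\,w(V(Q)).
\end{equation}
We now sort the pairs according to the other end of $e$.

\medskip
\noindent{\bf Case I: it lies in $R$.} These pairs correspond to the $(s,R)$--paths in $x$. Their total weight is the number $N$ that we wish to compute.

\medskip
\noindent{\bf Case II: it lies in $U\setminus V(Q)$.} These pairs correspond to the open paths $Q'$ with at least one edge. By \eqref{e:w}, the pair corresponding to $Q'$ has weight $\varepsilon(u_{Q'})\,w(V(Q'))$.

\medskip
\noindent{\bf Case III: it lies on $Q$.} Write $Q=v_0\ldots v_j$ and $e=v_jv_i$, where $i\leqslant j-2$. The rule
\[
(Q,e)\longmapsto(v_0\ldots v_i\,v_j\,v_{j-1}\ldots v_{i+1},\ v_{i+1}v_i)
\]
is a weight-preserving involution without fixed points. These pairs contribute $0$.

\medskip
Comparing with \eqref{e:total}, we find that $N$ equals the term of the one-vertex path. That is, $N=\varepsilon(s)\,w(\{s\})=w(\emptyset)$.
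\end{proof}

\subsection{Differences along triangles}
\label{s:diff}

A triangle $T$ is \emph{admissible} if $T\subseteq U\cup R$ and $T\cap U\neq\emptyset$. Let $\partial T$ be the set of edges of $T$ that belong to $E$. It has three elements, unless two vertices of $T$ lie in $R$, in which case it has two. In either case every vertex of $U$ has even degree in $\partial T$, so
\begin{equation}
\label{e:defect}
Y(x+\partial T)=Y(x).
\end{equation}

For a set $\cS$ of admissible triangles and a function $\varphi\colon\F^E\to\F$, define
\[
D_\cS\varphi(x)=\sum_{t\in\F^{\cS}}\varphi\Big(x+\sum_{T\in\cS}t_T\,\partial T\Big).
\]
Then $D_\emptyset\varphi=\varphi$, and for $T\notin\cS$ we have
\begin{equation}
\label{e:step}
D_{\cS\cup\{T\}}\varphi(x)=D_\cS\varphi(x)+D_\cS\varphi(x+\partial T).
\end{equation}
For a path $Q$ with edges in $E$, let $\chi_Q(x)=1$ if $Q\subseteq x$, and $\chi_Q(x)=0$ otherwise.

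\begin{lemma}
\label{l:inj}
If $D_\cS\chi_Q(x)=1$, then there are pairwise distinct edges $e_T$ of $Q$, for $T\in\cS$, with $e_T\in\partial T$.
\end{lemma}

\begin{proof}
We have
\[
D_\cS\chi_Q(x)=\sum_{t\in\F^\cS}\ \prod_{e\in E(Q)}\Big(x_e+\sum_{T\in\cS,\ e\in\partial T}t_T\Big).
\]
Expand the product by choosing one summand from each factor. A monomial that omits one of the variables $t_T$ sums to zero over $\F^\cS$. So some choice involves every variable. Let $e_T$ be an edge from whose factor $t_T$ is chosen. Each factor supplies only one summand, so these edges are distinct.
\end{proof}

\section{Free apexes and ears}
\label{s:ear}

This section is devoted to the following theorem. Subsection~\ref{s:cover} contains the local part of the proof, and Subsection~\ref{s:global} the global part.

\begin{theorem}
\label{t:main}
Let $P$ be an $(s,R)$--path with support $U$ in a graph $G$. Let $K\subseteq U\setminus\{s\}$ be a non-empty set of vertices whose links in $G$ are connected. Then at least one of the following holds.
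\begin{enumerate}
\item[(i)] Some $(s,R)$--path with support $U$ has a free apex.
\item[(ii)] Some $(s,R)$--path with support $U$ has an ear.
\item[(iii)] Some $(s,R)$--path has support $U'$ with $K\subseteq U'\subsetneq U$.
\end{enumerate}
In particular, if $K=U\setminus\{s\}$ then {\rm(i)} or {\rm(ii)} holds.
\end{theorem}

The last sentence follows from the rest, because every support contains $s$.
We use the notation of Section~\ref{s:prel} for this set $U$. Let $\cP$ be the set of all $(s,R)$--paths with support exactly $U$, and put
\[
f=\sum_{Q\in\cP}\chi_Q\colon\F^E\to\F.
\]
The only $(s,R)$--path contained in $E(P)$ is $P$ itself. Hence $f(E(P))=1$, and $f$ is not the zero function.

\subsection{Covering by triangles}
\label{s:cover}

\begin{lemma}[Covering]
\label{l:cover}
Suppose that {\rm(i)} fails. Then there is a set $\cS$ of admissible triangles such that $D_\cS f$ is not the zero function and every vertex of $K$ lies in a triangle of $\cS$.
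\end{lemma}

\begin{proof}
Choose $\cS$ maximal under inclusion such that $h=D_\cS f$ is not the zero function. Suppose that some $v\in K$ lies in no triangle of $\cS$. Then the following two moves do not change the value of $h$.
\begin{description}
\item[(a)] Replacing $x$ by $x+\partial T$, where $T$ is an admissible triangle containing $v$. Indeed $T\notin\cS$, so $D_{\cS\cup\{T\}}f$ vanishes by maximality, and \eqref{e:step} applies.
\item[(b)] Replacing $x$ by $x+\{e\}$, where $e\in E$ has an apex outside $U\cup R$. Indeed, since (i) fails, no path in $\cP$ contains $e$. So neither $f$ nor $h$ depends on the coordinate $x_e$.
\end{description}

\medskip
\noindent{\bf Claim.} Using these moves, every $x\subseteq E$ can be changed into a set in which $v$ has degree at most $1$.

\medskip
\noindent\emph{Proof of Claim.}
Let $L$ be the subgraph induced by $N(v)\cap(U\cup R)$. The edges of $E$ at $v$ are exactly the edges $vu$ with $u\in V(L)$. If $uu'$ is an edge of $L$, then $\{v,u,u'\}$ is admissible. Move (a) for this triangle changes the coordinates at $vu$ and $vu'$, and no other coordinate at $v$. Therefore, if $u$ and $u_0$ are distinct vertices of one component of $L$, a sequence of moves (a) along a path from $u$ to $u_0$ changes the coordinates at $vu$ and $vu_0$, and no other coordinate at $v$.

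Choose one vertex $u_0$ in each component of $L$. By the above, we can arrange that the only edges of $x$ at $v$ are among the chosen edges $vu_0$.

If $N(v)\subseteq U\cup R$, then $L$ is the link of $v$. It has one component, and we are done. Otherwise, since the link is connected, every component of $L$ contains a vertex adjacent to a vertex of $N(v)\setminus(U\cup R)$. Take this vertex as $u_0$. Then $vu_0$ has an apex outside $U\cup R$, and can be removed from $x$ by move (b). This leaves $v$ with degree $0$.
\hfill$\square$

\medskip
By the Claim there is $x$ with $h(x)=1$ in which $v$ has degree at most $1$. No triangle of $\cS$ contains $v$, so $v$ has degree at most $1$ in each of the sets $x+\sum_{T\in\cS}t_T\,\partial T$. But $v$ is an inner vertex of every path in $\cP$. Hence $f$ vanishes on all these sets, and $h(x)=0$. This is a contradiction.
\end{proof}

\subsection{Finding a shorter path}
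\label{s:global}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that (i) fails. Take $\cS$ as in Lemma~\ref{l:cover}, and take $x$ with $D_\cS f(x)=1$. Since $K\neq\emptyset$, we have $\cS\neq\emptyset$.

Put $Y=Y(x)$, and let $\mathcal Q$ be the set of $(s,R)$--paths $Q$ with $Y\subseteq\supp Q\subseteq U$. Note that $\cP\subseteq\mathcal Q$. By \eqref{e:defect}, each of the sets $x+\sum_{T\in\cS}t_T\,\partial T$ has defect set $Y$. By Lemma~\ref{l:par}, the function $\sum_{Q\in\mathcal Q}\chi_Q$ takes the same value on all of them. The number $2^{|\cS|}$ of vectors $t$ is even, so
\[
\sum_{Q\in\mathcal Q}D_\cS\chi_Q(x)=0.
\]
The paths in $\cP$ contribute $D_\cS f(x)=1$ to this sum. Consequently there is an $(s,R)$--path $Q$ with
\[
\supp Q\subsetneq U\qquad\text{and}\qquad D_\cS\chi_Q(x)=1.
\]
Let $e_T$, for $T\in\cS$, be the distinct edges of $Q$ given by Lemma~\ref{l:inj}.

For each $v\in K\setminus\supp Q$ choose a triangle $T_v\in\cS$ containing $v$. The vertex $v$ is not on $Q$, while both ends of $e_{T_v}$ are. So $T_v$ consists of $v$ and the two ends of $e_{T_v}$. In particular, different vertices $v$ have different triangles $T_v$, and hence different edges $e_{T_v}$.

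We may therefore insert all the vertices $v\in K\setminus\supp Q$ at once, each between the ends of its own edge $e_{T_v}$. The result is an $(s,R)$--path $Q'$ with support $U'=K\cup\supp Q$, and every inserted vertex is an ear of $Q'$. If $U'\neq U$, then (iii) holds. If $U'=U$, then at least one vertex was inserted, and (ii) holds.
\end{proof}

\section{Lengths of cycles}
\label{s:cyc}

We now deduce the theorems stated in the Introduction.

\begin{proof}[Proof of Theorem A]
Write $e=st$ and put $R=\{t\}$. The path $C-e$ is an $(s,R)$--path with support $U=V(C)\setminus\{t\}$, and $|U|\geqslant 3$. Apply Theorem~\ref{t:main} with $K=U\setminus\{s\}$. We obtain an $(s,R)$--path with support $U$ that has a free apex or an ear. Insert the free apex, or delete the ear. The resulting path from $s$ to $t$ has at least two edges, and together with $e$ it forms the required cycle.
\end{proof}

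\begin{proof}[Proof of Theorem B]
Apply the preceding proof to a cycle of length $m$. A free apex would give a cycle of length $m+1$, so there is an ear. Thus $G$ has a cycle
\[
C=(p,q,r,s,\ldots)
\]
of length $m$ in which $R=\{p,q,r\}$ is a triangle. Deleting $q$ gives a cycle of length $m-1$.

Suppose that $G$ has no cycle of length $m-2$. Let $Q$ be any $(s,R)$--path, and let $j=|\supp Q|$. Since $s$ is adjacent to $r$, we can close $Q$ up as follows.
\begin{description}
\item[(1)] If $Q$ ends at $r$ and $j\geqslant 2$, then the edge $rs$ gives a cycle of length $j+1$.
\item[(2)] If $Q$ ends at $p$ or $q$, then we can continue to $r$ either directly or through the third vertex of $R$, and then return to $s$. This gives cycles of lengths $j+2$ and $j+3$.
\end{description}

Put $U=V(C)\setminus R$, so that $|U|=m-3\geqslant 2$. The part of $C$ from $s$ to $p$ that avoids $q$ and $r$ is an $(s,R)$--path with support $U$. By Theorem~\ref{t:main}, with $K=U\setminus\{s\}$, some $(s,R)$--path $Q$ with support $U$ has a free apex or an ear. By (1), $Q$ does not end at $r$, as there is no cycle of length $m-2$. So $Q$ ends at $p$ or $q$.

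If $Q$ has a free apex, insert it. Then (2), with $j=m-2$, gives a cycle of length $m+1$. If $Q$ has an ear, delete it. Then (2), with $j=m-4\geqslant 1$, gives a cycle of length $m-2$. Both conclusions contradict our assumptions.
\end{proof}

\begin{proof}[Proof of Theorem C]
We use induction on $k$. The case $k=1$ is Theorem B with $m=n$. Let $k\geqslant 2$, and let $G$ be as in the statement. No vertex can be added to a Hamiltonian cycle, so Theorem A gives a vertex $v$ such that $G-v$ is Hamiltonian. Each link in $G-v$ is obtained from a link in $G$ by deleting at most one vertex. Hence $G-v$ is locally $(k-1)$--connected, and it has $n-1\geqslant(k-1)+4$ vertices. By induction it has cycles of all lengths from $n-k-1$ to $n-1$.
\end{proof}

\section{Further applications and final remarks}
\label{s:fin}

\subsection{Paths with prescribed ends}
Theorem~\ref{t:main} does not require $s$ to have a neighbour in $R$. Take $R=\{t\}$, and note that a longest path from $s$ to $t$ has no free apex. We obtain the following.

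\begin{corollary}
Let $s,t$ be vertices of a locally connected graph. If a longest path from $s$ to $t$ has $j\geqslant 2$ edges, then there is a path from $s$ to $t$ with $j-1$ edges.
\end{corollary}

\subsection{Triangulated manifolds}
Let $G$ be the graph of a closed combinatorial $d$--manifold, with $d\geqslant 2$. The link of a vertex in $G$ contains the graph of a triangulated $(d-1)$--sphere as a spanning subgraph. The latter graph is $d$--connected by a theorem of Barnette \cite{Ba}. So $G$ is locally $d$--connected, and Theorems B and C apply, whatever the topology of the manifold.

\begin{corollary}
If $G$ has circumference $c\geqslant 5$, then it has cycles of lengths $c-1$ and $c-2$. If $G$ is Hamiltonian and has $n\geqslant d+4$ vertices, then it has cycles of all lengths from $n-d-1$ to $n$.
\end{corollary}

\subsection{Disconnected links}
Alternative (iii) of Theorem~\ref{t:main} shows that each disconnected link costs at most one vertex.

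\begin{corollary}
Let $G$ be a Hamiltonian graph on $n\geqslant 4$ vertices, exactly $z\leqslant n-3$ of which have disconnected links. Then $G$ has a cycle whose length lies between $n-\max\{1,z-1\}$ and $n-1$.
\end{corollary}

\begin{proof}
Choose an edge $st$ of a Hamiltonian cycle, with the link of $t$ disconnected if $z\geqslant 1$. Put $R=\{t\}$ and $U=V(G)\setminus\{t\}$. Let $K$ be the set of vertices of $U\setminus\{s\}$ with connected links. It is non-empty because $z\leqslant n-3$.

Alternative (i) of Theorem~\ref{t:main} is impossible, and (ii) gives a cycle of length $n-1$. In (iii), the set $U'$ contains $K\cup\{s\}$, so the path and the edge $st$ form a cycle. This cycle omits at least one vertex. Every omitted vertex has a disconnected link and differs from $t$, so at most $z-1$ vertices are omitted.
\end{proof}

\subsection{The remaining lengths}
Ryj\'a\v cek's conjecture for the lengths below $c-2$ is left open. The argument cannot simply be iterated, because a deleted ear becomes a free apex of the shorter cycle, and alternative (i) then holds trivially.

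Both alternatives of Theorem A are needed. The square of a cycle of length $2m$, with $m\geqslant 4$, is locally connected. Its Hamiltonian cycles cannot be extended. Its even-numbered vertices form an induced $m$--cycle, which cannot be reduced. To get a cycle of length $m-1$ in this graph one has to use vertices outside that $m$--cycle. A proof of the full conjecture would have to control such changes of the vertex set.

\end{document}
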